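\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remi}[thm]{Reminder}
\newtheorem{nota}[thm]{Notation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\MS}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{The Size and the Number of Cohomology Tables}
\author{Claude}
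\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the cohomology tables of all finitely generated graded modules of dimension $\le d$ over Noetherian homogeneous rings with Artinian base ring. Brodmann, Jahangiri and Linh proved that bounds imposed on a set $\MS$ of positions always leave only finitely many tables if and only if $\MS$ contains a quasi-diagonal. We determine how many tables remain. Our main result is that, if $d\ge5$ and $\MS$ is a finite set containing a quasi-diagonal, the number of tables with entries $\le h$ on $\MS$ is $\exp(\Theta(h^2\log h))$. For $d\le4$ and base rings containing a field, it is only $\exp(O(h^{3/2}))$.

We also give the optimal linear bound for each entry in terms of a quasi-diagonal, and we determine which entries are bounded by an arbitrary set $\MS$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the question \emph{how much freedom is left in a cohomology table once some of its entries are bounded}.

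Fix $d\in\N$. Let $\D^d$ be the class of pairs $(R,M)$, where $R$ is a Noetherian homogeneous ring with Artinian base ring $R_0$ and $M$ is a finitely generated graded $R$-module of dimension $\le d$. The \emph{cohomology table} $d_M$ consists of the numbers
\[d^i_M(n):=\operatorname{length}_{R_0}H^i(\Proj(R),\widetilde M(n)),\qquad 0\le i<d,\quad n\in\Z.\]
A \emph{quasi-diagonal} is a set $\{(j,n_j)\mid 0\le j<d\}$ with $n_0>\dots>n_{d-1}$. Let $\MS\subseteq\{0,\dots,d-1\}\times\Z$. By the main result of Brodmann, Jahangiri and Linh \cite[Corollary 4.10]{BJL}, every family of bounds for the entries on $\MS$ is satisfied by only finitely many tables if and only if $\MS$ contains a quasi-diagonal. This builds on the results for diagonals in \cite{BL} and \cite{BJL2}. The analogous criterion for vector bundles is due to Brodmann, Cathomen and Keller \cite{BCK}.

Our aim is a sharp quantitative form of this theorem. Set
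\[N_\MS(h):=\#\{d_M\mid (R,M)\in\D^d,\ d^i_M(n)\le h\text{ for all }(i,n)\in\MS\}.\]
The finiteness proofs in \cite{BJL,BJL2} bound the entries one at a time, in a range of degrees given by regularity estimates. Read quantitatively, they give $\log N_\MS(h)\le h^{c(d)}$ with an exponent that grows with $d$. We show that the true order does not depend on $d$ once $d\ge5$ (see Theorem \ref{main}):

\begin{quote}\itshape
Let $d\ge5$ and let $\MS$ be a finite set which contains a quasi-diagonal. There are constants $c,C>0$ such that for all $h\gg0$
\[c\,h^2\log h\le\log N_\MS(h)\le C\,h^2\log h.\]
\end{quote}

The upper bound counts the tables over all Artinian base rings together. The lower bound is attained by modules with a linear resolution of length one over $\ov{\mathbb F}_p[x_1,\dots,x_5]$, for any prime $p$. In equal characteristic, five is the first dimension in which this growth occurs (see Theorem \ref{four}):

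\begin{quote}\itshape
If $d\le4$ and $\MS$ contains a quasi-diagonal, the base rings which contain a field contribute at most $\exp(O(h^{3/2}))$ tables to $N_\MS(h)$.
\end{quote}

Before counting tables we study single entries. The criterion of \cite{BJL} is a consequence of the following statement, in which $\MS$ is arbitrary (see Theorem \ref{closure}):

\begin{quote}\itshape
The set $\MS$ bounds the entry at $(i,n)\notin\MS$ if and only if it contains positions $(0,n_0),\dots,(i,n_i)$ with $n_0>\dots>n_i>n$, or positions $(i,n_i),\dots,(d-1,n_{d-1})$ with $n>n_i>\dots>n_{d-1}$.
\end{quote}

In both cases the bound is linear, and its optimal coefficients are the absolute values of the coefficients of Lagrange interpolation (see Theorem \ref{linear} and Proposition \ref{optimal}). For entries to the left of a diagonal, this inequality is that of Brodmann, Matteotti and Minh \cite[Lemma 4.4]{BMM}; see also \cite[Lemma 3.3]{BJL2}.

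Section 3 rests on the pure complexes and supernatural bundles of Eisenbud and Schreyer \cite{ES}, and on their idea of pairing the former with a sheaf. Section 4 combines Beilinson's resolution \cite{Be} with a version for valuations of the zero-pattern argument of R\'onyai, Babai and Ganapathy \cite{RBG} and Nelson \cite{Ne}. The main construction is in Section 5. It stores about $h^2$ independent integers in one Hilbert function, and Singer's difference sets \cite{Si} provide many possible values for each of them.

\section{Preliminaries}

We collect here the notation and the standard facts needed below.

\begin{nota}
We set $t:=d-1$. For $(R,M)\in\D^d$ we write $X:=\Proj(R)$ and $\F:=\widetilde M$. The constants in $O(\cdot)$ depend at most on $d$ and on the positions under consideration. They never depend on the base ring.
\end{nota}

\begin{remi}\label{red}
(A) The ring $R_0$ is a product of local rings, and $d_M$ is the sum of the corresponding tables. If $(R_0,\mathfrak m)$ is local, the flat extension $R_0[T]_{\mathfrak mR_0[T]}$ makes the residue field infinite and preserves $d_M$. Then there are filter regular sequences $l_1,\dots,l_c\in R_1$ for $M$ of any length $c$. If $Z\subseteq X$ is the zero set of such a sequence, we have
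\[\dim(Z\cap\Supp\F)\le t-c,\qquad H^q_Z(X,\F(n))=0\quad(q<c,\ n\in\Z),\]
where a set of negative dimension is empty.

(B) Let $R_0$ be local with infinite residue field. By Cohen's structure theorem there is a local homomorphism $V\to R_0$ from a discrete valuation ring $(V,\pi)$ with the same residue field. A filter regular sequence of length $d$ makes $M$ a finitely generated $V[x_1,\dots,x_d]$-module. So $d_M$ is the table of a coherent sheaf on $\PP^t_V$ which is killed by a power of $\pi$. If $R_0$ contains a field, we may use a coefficient field in place of $V$.
\end{remi}

\begin{remi}\label{CFN}
We use the following weak form of the regularity bounds of Chardin, Fall and Nagel \cite{CFN}. Let $E\ge2$ and let $R_0$ be a local ring of length $\le E$. Let $M$ be the cokernel of a graded map between free $R_0[x_1,\dots,x_d]$-modules of rank $\le E$ with bases in degrees between $-E$ and $E$. Then $\reg(M)\le E^{O(1)}$. In degrees $>\reg(M)$ the Hilbert function of $M$ is a polynomial of degree $<d$.
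\end{remi}

\begin{remi}\label{super}
(cf. \cite{ES}) Let $z_1,\dots,z_t\in\Z$. On $(\PP^1)^t$ over a field, in the Segre embedding, consider $\mathcal E:=\OO(-z_1-1,\dots,-z_t-1)$. By the K\"unneth formula, $h^i(\mathcal E(n))=\prod_k|n-z_k|$ if exactly $i$ of the $z_k$ exceed $n$, and $h^i(\mathcal E(n))=0$ otherwise. We call $\mathcal E$ the \emph{sheaf with roots} $z_1,\dots,z_t$.
\end{remi}

\section{Bounding a Single Entry}

We first carry out the construction of pure complexes from \cite{ES} in a form which applies to any base ring.

\begin{lem}\label{pure}
Let $c\ge1$, let $e_0>\dots>e_c$ be integers, and let $Z\subseteq X$ be the zero set of $l_1,\dots,l_c\in R_1$. In the derived category of $X$ there are exact triangles
\[\C_{j-1}\to\C_j\to\F(e_j)^{\beta_j}[j]\qquad(0\le j\le c)\]
such that $\C_{-1}=0$, the complex $\C_c$ is acyclic outside $Z\cap\Supp\F$, and $\beta_j\prod_{k\ne j}|e_j-e_k|$ is positive and independent of $j$.
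\end{lem}

\begin{proof}
Set $r:=e_0-e_c$, $m_k:=e_{k-1}-e_k-1$ and $Y:=\prod_{k=1}^c\PP^{m_k}_\Z$, with coordinates $y_{kb}$ on the $k$-th factor. The $r$ coefficients of the polynomial
\[\Big(\sum_{a=1}^c l_aT^{a-1}\Big)\prod_{k=1}^c\Big(\sum_{b=0}^{m_k}y_{kb}T^b\Big)\]
are sections of $\OO(1,\dots,1)$ on $X\times Y$ with common zero set $Z\times Y$. Tensor their Koszul complex with $\F$ and twist it so that, for $e_c\le e\le e_0$, the term in cohomological degree $e-e_0$ consists of $\binom r{e_0-e}$ copies of
\[\F(e)\boxtimes\OO(e-e_0,\dots,e-e_{c-1}).\]
Let $\C_c$ be its derived direct image on $X$. If $e_k<e<e_{k-1}$, the $k$-th factor has no cohomology and the term contributes nothing. If $e=e_j$, the line bundle on $Y$ has free cohomology, concentrated in degree $m_1+\dots+m_j=e_0-e_j-j$. So the term contributes $\F(e_j)^{\beta_j}[j]$, where
\[\beta_j=\binom r{e_0-e_j}\prod_{k=1}^c\frac{\prod_{e_k<e<e_{k-1}}|e_j-e|}{m_k!}
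=\frac{r!}{\prod_km_k!\,\prod_{k\ne j}|e_j-e_k|}.\]
Filtering the Koszul complex by its terms gives the triangles.
\end{proof}

\begin{thm}\label{linear}
Let $0\le i\le t$ and $n\in\Z$. Assume that either
\begin{enumerate}
\item[(a)] $J=\{0,\dots,i\}$ and $n_0>\dots>n_i>n$, or
\item[(b)] $J=\{i,\dots,t\}$ and $n>n_i>\dots>n_t$.
\end{enumerate}
Then for all $(R,M)\in\D^d$
\[d^i_M(n)\le\sum_{j\in J}\lambda_j\,d^j_M(n_j),\qquad\text{where }\ \lambda_j:=\prod_{k\in J\setminus\{j\}}\frac{|n-n_k|}{|n_j-n_k|}.\]
\end{thm}

\begin{proof}
By Reminder \ref{red}(A) we may apply Lemma \ref{pure} to a filter regular sequence of length $c:=\#J$.

(a) Take $(e_0,\dots,e_c)=(n_0,\dots,n_i,n)$. As $H^{j-1}_Z(X,\F(e_j))=0$ for all $j\le c$, we have $H^{-1}(X,\C_c)=H^{-1}_Z(X,\C_c)=0$. So $H^i(X,\F(n))^{\beta_c}$ embeds in $H^0(X,\C_{c-1})$, whose length is at most $\sum_{j\le i}\beta_jd^j_M(n_j)$. Finally $\beta_j/\beta_c=\lambda_j$.

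(b) Take $(e_0,\dots,e_c)=(n,n_i,\dots,n_t)$. The cohomology sheaves of $\C_c$ lie in degrees $\le0$ and have support of dimension $<i$. Hence $H^i(X,\C_c)=0$. So $H^i(X,\F(n))^{\beta_0}$ is a quotient of $H^{i-1}$ of the cone of $\C_0\to\C_c$, whose length is at most $\sum_{j\ge i}\beta_{j-i+1}d^j_M(n_j)$. Finally $\beta_{j-i+1}/\beta_0=\lambda_j$.
\end{proof}

\begin{prop}\label{optimal}
Let $\{(j,n_j)\}$ be a quasi-diagonal, let $n\ne n_i$, and define $J$ and $\lambda_j$ as in Theorem \ref{linear}. Let $h_0,\dots,h_t\in\N_0$. Let $b(s)$ be the maximum of $d^i_M(n)$ over all $(R,M)\in\D^d$ with $d^j_M(n_j)\le sh_j$ for all $j$. Then
\[\lim_{s\to\infty}b(s)/s=\sum_{j\in J}\lambda_jh_j.\]
\end{prop}

\begin{proof}
Let $N\gg0$. For $j\in J$ let $\mathcal E_j$ be the sheaf whose roots are the $n_k$ with $k\in J\setminus\{j\}$, together with $t-i$ copies of $-N$ in case (a), or $i$ copies of $N$ in case (b). Its only non-zero entry on the quasi-diagonal is $a_j:=h^j(\mathcal E_j(n_j))$, and $h^i(\mathcal E_j(n))/a_j\to\lambda_j$ as $N\to\infty$. Consider $\bigoplus_{j\in J}\mathcal E_j^{\lfloor sh_j/a_j\rfloor}$ and let first $s$ and then $N$ tend to infinity. This gives one inequality, and Theorem \ref{linear} gives the other.
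\end{proof}

We say that $\MS$ \emph{bounds the entry at} $(i,n)$ if $d^i_M(n)$ is bounded on every subclass of $\D^d$ on which each entry with position in $\MS$ is bounded.

\begin{thm}\label{closure}
A set $\MS$ bounds the entry at $(i,n)\notin\MS$ if and only if it contains positions $(j,n_j)$, $j\in J$, which satisfy {\rm(a)} or {\rm(b)} of Theorem \ref{linear}.
\end{thm}

\begin{proof}
The condition is sufficient by Theorem \ref{linear}. Assume that it fails. Set $a_{i+1}:=b_{i-1}:=n$ and define recursively in $\Z\cup\{\pm\infty\}$
\begin{align*}
a_j&:=\inf\{m>a_{j+1}\mid(j,m)\in\MS\}&&(j=i,\dots,0),\\
b_j&:=\sup\{m<b_{j-1}\mid(j,m)\in\MS\}&&(j=i,\dots,t).
\end{align*}
By assumption $a_0=\infty$ and $b_t=-\infty$. Let $(z_0,\dots,z_{t+1}):=(a_0,\dots,a_i,b_i,\dots,b_t)$. This sequence is non-increasing, $z_i>n>z_{i+1}$, and no $(j,m)\in\MS$ satisfies $z_j>m>z_{j+1}$.

Let $\mathcal E_N$ be the sheaf with roots $z_1,\dots,z_t$, where $\pm\infty$ is replaced by $\pm N$. For $(j,m)\in\MS$ we have $h^j(\mathcal E_N(m))=0$ as soon as $N>|m|$. On the other hand $h^i(\mathcal E_N(n))>0$ for $N>|n|$. So on the family $(\mathcal E_N^{\oplus N})_{N\in\N}$ every entry on $\MS$ is bounded, and the entry at $(i,n)$ is not.
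\end{proof}

\begin{rem}
This contains the criterion of \cite{BJL}, if we use that a class with bounded entries has finitely many tables \cite[Theorem 3.5]{BJL}. Indeed, a quasi-diagonal bounds all entries. Conversely, let $\MS$ bound all entries. If every row of $\MS$ is unbounded above, $\MS$ contains a quasi-diagonal. Otherwise let $i$ be the first row which is bounded above. For $n\gg0$ only (b) can hold at $(i,n)$, and the resulting positions extend to a quasi-diagonal in $\MS$.
\end{rem}

\section{An Upper Bound for the Number of Tables}

In this section we fix a quasi-diagonal $\{(j,n_j)\}$ and call $\sum_jd^j_M(n_j)$ the \emph{size} of $d_M$. As $\D^1\subseteq\D^2$, we may assume that $d\ge2$. By Theorem \ref{linear}, each fixed entry of a table of size $\le h$ is $O(h)$, and a table of size $0$ vanishes.

\begin{lem}\label{monad}
Let $\F$ be a sheaf on $\PP^t_V$ as in Reminder \ref{red}{\rm(B)} whose table has size $\le h$, and let $S:=V[x_1,\dots,x_d]$. Then $\pi^m\F=0$ for some $m=O(h)$. Moreover, in the derived category $\F$ is isomorphic to the sheafification of a complex
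\[G:\quad G^{-d}\to\dots\to G^t,\qquad G^q=\bigoplus_{j=0}^tS(-j)^{b_{qj}},\qquad\sum_{q,j}b_{qj}=O(h).\]
Such a complex also exists if $V$ is replaced by a field.
\end{lem}

\begin{proof}
Beilinson's Koszul resolution of the diagonal \cite{Be} is defined over $\Z$. It shows that $\F$ is an iterated extension of the objects $B_j\otimes^{\mathbf L}_V\OO(-j)[j]$, $0\le j\le t$, where $B_j:=\mathbf R\Gamma(\F\otimes\Omega^j(j))$. The Koszul complex resolves $\Omega^j(j)$ by sums of $\OO(-1),\dots,\OO(-d)$. So the cohomology of $B_j$ has total length $O(h)$.

As $V$ is a discrete valuation ring, $B_j$ is the direct sum of its shifted cohomology modules. Hence it is killed by $\pi^{O(h)}$, which proves the first claim. It is also represented by a free complex of total rank $O(h)$ in degrees $-1,\dots,t$. There are no higher Ext groups between $\OO,\dots,\OO(-t)$. So all morphisms in the derived category between bounded complexes of sums of these sheaves come from chain maps, and we obtain $G$ by taking mapping cones. The same argument works over a field.
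\end{proof}

Write $G^*:=\Hom_S(G,S)$. The sheaves $\OO(n-j)$ with $0\le j\le t$ have cohomology only in degree $0$ if $n\ge0$, and only in degree $t$ if $n<0$. Therefore
\begin{equation}\label{strands}
H^i(\F(n))\cong\begin{cases}H^i(G_n)&\text{if }n\ge0,\\ H^{i-t}\big(\Hom_V((G^*)_{-n-d},V)\big)&\text{if }n<0.\end{cases}
\end{equation}

The next lemma adapts the proof of \cite[Theorem 2.1]{Ne} from zero-patterns to valuations. The \emph{norm} of an integer polynomial is the sum of the absolute values of its coefficients.

\begin{lem}\label{patterns}
Let $s\le E$ and let $\mathcal I_1,\dots,\mathcal I_s\subseteq\Z[X_1,\dots,X_N]$ be sets of polynomials of degree $\le E$ and norm $\le2^E$. Let $W$ be the set of all $w\in\{0,\dots,E\}^s$ for which there are a discrete valuation ring $V$, with valuation $v$, and a point $a\in V^N$ such that
\[w_j=\min\{v(f(a))\mid f\in\mathcal I_j\}\qquad(1\le j\le s).\]
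Then $\#W\le(E^3+4)^{2N+2}$.
\end{lem}

\begin{proof}
For each $w\in W$ fix such a pair $(V,a)$, and polynomials $f_{wj}\in\mathcal I_j$ which attain the minima. Set $g_w:=\prod_jf_{wj}^{E-w_j}$. We claim that distinct subsets of $W$ give distinct sums of the $g_w$.

Otherwise there is a non-trivial relation $\sum\varepsilon_wg_w=0$ with $\varepsilon_w\in\{0,\pm1\}$. Choose $w$ of maximal Euclidean length with $\varepsilon_w\ne0$, and let $(V,a)$ be its pair. If $w'\ne w$ and $\varepsilon_{w'}\ne0$, then $\langle w',w\rangle<\langle w,w\rangle$, and so
\[v(g_{w'}(a))\ge\sum_j(E-w'_j)w_j>\sum_j(E-w_j)w_j=v(g_w(a)).\]
Thus, at $a$, the relation has exactly one term of least valuation. This contradiction proves the claim.

Each $g_w$ has degree $\le E^3$ and norm $\le2^{E^3}$. With $L:=\#W\ge1$ and $\mu:=(E^3+1)^N$ we get $2^L\le(4L2^{E^3})^\mu$. Hence $L\le\mu(E^3+2+\log_2L)\le\mu(E^3+4)\sqrt L$.
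\end{proof}

\begin{thm}\label{upper}
If $\MS$ contains a quasi-diagonal, then $\log N_\MS(h)=O(h^2\log h)$ for $h\ge2$.
\end{thm}

\begin{proof}
We first count the tables of size $\le h$ over local base rings. Choose $G$ and $m$ as in Lemma \ref{monad}. There are $h^{O(1)}$ possibilities for the family $(b_{qj})$, and we fix one of them. Then $G$ is given by the vector $a\in V^N$ of the coefficients of its differentials, where $N=O(h^2)$.

By \eqref{strands}, $H^i(\F(n))$ is a cohomology module of a complex of free $V$-modules whose cohomology has finite length. So it is the torsion submodule of the cokernel of the incoming differential $\partial_{in}$. The rank $r_{in}$ of $\partial_{in}$ is an alternating sum of ranks of terms, and so depends only on $(b_{qj})$. Each entry of $\partial_{in}$ is zero or a prescribed coordinate of $a$. By the theory of elementary divisors,
\begin{equation}\label{minors}
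d^i_M(n)=\text{the least valuation of an $r_{in}\times r_{in}$ minor of }\partial_{in}.
\end{equation}

For $n\ge0$, the map $\partial_{in}$ is a graded component of a differential $\partial$ of $G$. As $\pi^m$ kills the torsion of its cokernel, the length of $(\operatorname{coker}\partial\otimes V/\pi^m)_n$ is $d^i_M(n)$ plus $m$ times the rank of $\operatorname{coker}\partial_{in}$. This rank is a polynomial in $n$ of degree $<d$. For $n<0$ the same applies to the transpose of $\partial_{in}$, which has the same elementary divisors and is a component of a differential of $G^*$. By Reminder \ref{CFN} there is thus a bound $B=h^{O(1)}$ such that each $d^i_M$ is a polynomial of degree $<d$ on $n\ge B$ and on $n\le-B$.

So $d_M$ is determined by its entries with $|n|\le B+d$. For these, $r:=r_{in}\le h^{O(1)}$ and $d^i_M(n)\le mr$. The minors in \eqref{minors} are integer polynomials in $a$ of degree $\le r$ and norm $\le r!$. Lemma \ref{patterns} applies with $E=h^{O(1)}$. Hence there is a constant $C$ such that, for all $h\ge1$, at most $\exp(Ch^2\log(2h))$ tables of size $\le h$ occur over local base rings.

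A table counted by $N_\MS(h)$ is a sum of such tables, with sizes $h_1,\dots,h_s\ge1$ and $\sum h_k\le dh$. There are at most $2^{dh}$ such sequences of sizes, and $\sum h_k^2\log(2h_k)\le(dh)^2\log(2dh)$. The result follows.
\end{proof}

\section{Many Tables in Dimension Five}

We now show that Theorem \ref{upper} is sharp. We shall construct modules in two variables, indexed by $L=0,\dots,h-1$, whose degree filtrations detect whether certain sums $c_1\psi_1^L+c_2\psi_2^L+c_3\psi_3^L$ vanish. All these modules arise by iterating one matrix. This allows us to add up their Hilbert functions by means of only $O(h)$ linear equations in two more variables.

\begin{nota}\label{setup}
(A) Let $K$ be an infinite field, $h\in\N$, $A:=K[u,z]$ and $\phi:=1+z^{-1}$. By $\deg$ we denote the total degree, also on $A[z^{-1}]$. The degree of a vector is the maximum of the degrees of its components. For a set $Y$ of vectors, $Y_{\le n}$ is the set of its elements of degree $\le n$.

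(B) Fix distinct $u_0,\dots,u_{h-1}\in K$, and set $\Pi_i:=\prod_{k<i}(u-u_k)$ and $\Pi:=\Pi_h$. We write $\ov f$ for the remainder of $f$ modulo $\Pi$, and call $f$ \emph{reduced} if $f=\ov f$. A reduced $f$ is determined by its \emph{values} $f(u_i)\in K[z,z^{-1}]$, which can be prescribed arbitrarily. In its Newton expansion $f=\sum_{i<h}\Pi_if_i(z)$, the coefficient $f_i$ is a $K$-linear combination of $f(u_0),\dots,f(u_i)$ in which $f(u_i)$ does occur. Moreover
\begin{equation}\label{newton}
\deg f=\max_i(i+\deg f_i)\le h-1+\max_i\deg f(u_i).
\end{equation}

(C) Let $P$ be one of the polynomials $z^{20h}$ and $z^{20h}\phi$. Consider the recurrence
\begin{equation}\label{rec}
f_{k+1}=Pf_k-\Pi f_{k-1},
\end{equation}
and let $(H_k)_{k\in\Z}$ be its solution in $A[\Pi^{-1}]$ with $H_{-1}=0$ and $H_0=1$. Every solution satisfies $f_L=H_Lf_0-\Pi H_{L-1}f_{-1}$. So for $L\ge0$ the terms $f_L$ with $f_{-1},f_0\in A$ form the ideal
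\[\fa_L=\fa_L(P):=(H_L,\Pi H_{L-1})=(H_L,H_{L+1}).\]
For given $L$ we set $F_j:=\Pi^jH_{L-j}$ for $0\le j\le L+1$, and $\delta_j:=20hL-19hj$ for $j\in\Z$. For $0\le j\le L$ we have $F_j\equiv\Pi^jP^{L-j}$ modulo $\Pi^{j+1}$, and the leading form of $F_j$ is $u^{hj}z^{20h(L-j)}$, of degree $\delta_j$.
\end{nota}

\begin{lem}\label{ideals}
{\rm(a)} For $0\le j\le L$ we have $F_j\in\fa_L\cap\Pi^jA=\Pi^j\fa_{L-j}$ and $\ov{\fa_{L-j}}=P^{L-j}\ov A$.

{\rm(b)} Each $f\in\fa_L$ is the last term of a solution $f_{-1},\dots,f_L\in A$ of \eqref{rec} with $\deg f_{L-1}\le\deg f$.
\end{lem}

\begin{proof}
(a) For $L\ge1$ we have $\fa_L=(H_L)+\Pi\fa_{L-1}$ and $H_L\in\fa_{L-1}$. As $\ov{H_L}=P^L$, the polynomials $H_L$ and $\Pi$ are coprime. Hence $\fa_L\cap\Pi A=\Pi\fa_{L-1}$, and the claims follow by induction.

(b) For $j<L$ we have $\Pi F_j=PF_{j+1}-F_{j+2}$, and $F_{L+1}=0$. So we may write $f=\sum_{j=0}^Lq_jF_j$ with $q_j$ reduced for $j<L$. The leading forms of different summands involve different powers of $u$. Hence $\deg q_jF_j\le\deg f$ for all $j$. As $\Pi^jH_k\in A$ for $k\ge-1-j$, the sequence $f_k:=\sum_jq_j\Pi^jH_{k-j}$ is as required.
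\end{proof}

Call a submodule $\V\subseteq A^c$ \emph{admissible} if it contains $z^{8h}A^c$ and has a basis of vectors of degree $\le8h$. Then $\V\cap\Pi A^c=\Pi\V$, since $z$ is a non-zerodivisor on $\V/\Pi\V$. The next lemma shows that in degrees near $\delta_j$ only the $j$-th $\Pi$-adic layer of $\fa_L\V$ matters.

\begin{lem}\label{layer}
Let $\V$ be admissible, let $j<L$, and let $n=\delta_j+\ell$ with $0\le\ell\le3h$.

{\rm(a)} If $j<0$, then $\V=\fa_L\V+\V_{\le n}$.

{\rm(b)} Let $j\ge0$ and $v\in\V$. Then $(\Pi^jv+\fa_L\V)_{\le n}\subseteq\Pi^j\V$, and $f\mapsto\ov{f/\Pi^j}$ maps this set onto $(\ov v+P^{L-j}\ov\V)_{\le n-hj}$.
\end{lem}

\begin{proof}
Let $0\le k<L$. Modulo $F_kA+\Pi^{k+1}A$, an element of $\Pi^kA$ equals $\Pi^kr$ with $r$ reduced and $\deg_zr<20h(L-k)$. Also $\Pi^L\in\fa_L$. By descending induction, applied to coordinates in a basis of $\V$, we get
\begin{equation}\label{deep}
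\Pi^k\V\subseteq\fa_L\V+(\Pi^k\V)_{\le\delta_k+9h}\qquad(0\le k\le L).
\end{equation}
For $k>j$ we have $\delta_k+9h\le n$. This proves (a).

(b) Let $f=\Pi^jv+b$ with $b\in\fa_L\V$ and $\deg f\le n$. Suppose that $\Pi^k$ is the exact power of $\Pi$ dividing $f$, and that $k<j$. By Lemma \ref{ideals}(a), $\ov{f/\Pi^k}=\ov{b/\Pi^k}$ is a non-zero multiple of $P^{L-k}$. This gives the contradiction $\deg f\ge\delta_k>n$. Hence $f\in\Pi^j\V$ and $b\in\Pi^j\fa_{L-j}\V$, so that $\ov{f/\Pi^j}$ lies in the stated set.

Conversely, let $g=\ov v+P^{L-j}\ov w$ with $w\in\V$ and $\deg g\le n-hj$. Reducing the coordinates of $v+P^{L-j}w$ modulo $(\Pi,z^{8h})$, we find $g_1\in\V_{\le17h}$ with $g-\ov{g_1}\in z^{8h}A^c$. Then $g_2:=g_1+(g-\ov{g_1})$ lies in $\V$ and has remainder $g$. Its degree is at most $n-hj$, as $n-hj\ge20h$. Now
\[\Pi^jv+F_jw-\Pi^jg_2\in\Pi^{j+1}\V.\]
By \eqref{deep}, this vector is congruent modulo $\fa_L\V$ to some $g_3\in(\Pi^{j+1}\V)_{\le n}$. So $\Pi^jg_2+g_3$ is a preimage of $g$.
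\end{proof}

Next, we arrange that within a layer the lines $u=u_i$ are seen in different degrees.

\begin{nota}\label{lattices}
For $0\le i<h$ set $o_i:=3h-2i$, $\ell_i:=i+o_i=3h-i$ and $\omega_i:=(1,z^{o_i})$. Let $\Omega\in A$ be the reduced polynomial with values $z^{o_i}$, so that $\deg\Omega<4h$. Let $\W\subseteq A^2$ be the module with basis $(1,\Omega)$, $(0,z^{7h})$, and let
\[\W':=\{(w_1,w_2,w_3)\in\W^3\mid w_1+w_2+w_3\in z\W\}\subseteq A^6.\]
A basis of $\W'$ is given by $(zb,0,0)$, $(-b,b,0)$, $(-b,0,b)$, where $b$ runs through the basis of $\W$. Both modules are admissible. In these bases, the coordinates of a vector have degree at most that of the vector. From now on the index $\nu$ runs through $1,2,3$.
\end{nota}

\begin{lem}\label{lines}
Let $\beta_\nu\in A[z^{-1}]$, let $0\le i<h$, and let $\Lambda$ be the coefficient of $z^0$ in $\sum_\nu\beta_\nu(u_i)$. Consider the space of those $w\in\ov\W_{\le\ell_i}$ for which $(\ov{\beta_\nu w})_\nu+\ov{\W'}$ contains a vector of degree $<\ell_i$. Its codimension in $\ov\W_{\le\ell_i}$ is $0$ if $\Lambda=0$, and $1$ otherwise.
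\end{lem}

\begin{proof}
We begin with three observations.

(1) If the value at $u_k$ of an element of $\W$ has degree $\le3h$, it lies in $K[z]\omega_k$. Indeed, it is a pair $(a,a')$ with $a'\equiv z^{o_k}a$ modulo $z^{7h}$, and both sides have degree $\le6h$. In particular, a value of degree $<o_k$ is zero.

(2) Let $f\in A[z^{-1}]^2$ be reduced of degree $\le\ell_i$, and assume that for each $k<i$ the value $f(u_k)$ is the value of an element of $\W$. Then these values vanish, and so $\deg f(u_i)\le\deg f-i$. Indeed, if $k<i$ and $f$ vanishes at $u_0,\dots,u_{k-1}$, then $\deg f(u_k)\le\ell_i-k<o_k$, and (1) applies.

(3) If $f$ is reduced and $f(u_k)\in K[z,z^{-1}]\omega_k$ for all $k$, then $\deg f$ is the degree of its second component. This follows from \eqref{newton} and $o_k>h$.

Let $w\in\ov\W_{\le\ell_i}$. By (1) and (2), $w(u_k)=a_k\omega_k$ with $a_k\in K[z]$, where $a_k=0$ for $k<i$ and $a_i\in K$. The choice $a_k=\Pi_i(u_k)z^{o_i-o_k}$ gives the second component $\Pi_iz^{o_i}$. So by (3) the linear form $w\mapsto a_i$ is non-zero. It remains to show that $w$ lies in our space if and only if $a_i\Lambda=0$. Let $b_\nu$ be the polynomial part of $a_i\beta_\nu(u_i)$, so that $a_i\Lambda=\sum_\nu b_\nu(0)$.

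Assume that $w'\in\ov{\W'}$ and that all $f_\nu:=\ov{\beta_\nu w}-w'_\nu$ have degree $<\ell_i$. By (2) we get $\deg f_\nu(u_i)<o_i$. So $w'_\nu(u_i)-b_\nu\omega_i$ has degree $<o_i$, and vanishes by (1). The definition of $\W'$ now shows that $z$ divides $\sum b_\nu$.

Conversely, let $z$ divide $\sum b_\nu$. We define $w'\in\ov{\W'}$ by values $w'_\nu(u_k)=b_{\nu k}\omega_k$, where $b_{\nu k}:=0$ for $k<i$ and $b_{\nu i}:=b_\nu$. Then the Newton coefficients of the second component of $f_\nu$ vanish for $k<i$, and the $i$-th one has degree $<o_i$. For $k>i$ we choose $b_{\nu k}\in zK[z]$ successively, so that the $k$-th Newton coefficient has degree $\le o_k$. As $k+o_k<\ell_i$, \eqref{newton} and (3) give $\deg f_\nu<\ell_i$.
\end{proof}

\begin{nota}\label{data}
(A) Fix $\psi_1,\psi_2,\psi_3\in K^*$. Let $\gamma=(\gamma_\nu)$ be a triple of reduced polynomials with values of the form $\gamma_\nu(u_i)=\sum_{9h\le a<10h}\gamma_{\nu ia}z^a$. The coefficient of $z^0$ in $\gamma_\nu(u_i)\phi^m$ is
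\[c_{\nu im}:=\sum_a\gamma_{\nu ia}\binom ma.\]
This system is unitriangular for $9h\le m<10h$. So in this range the $c_{\nu im}$ can be prescribed arbitrarily.

(B) For $0\le L<h$ set $\mathcal A_L:=\fa_L(z^{20h}\phi)\W$ and $\mathcal B_L:=\fa_L(z^{20h})\W'$. These modules do not depend on $\gamma$. As $\phi^{9L}\gamma_\nu\in zA$, we have an $A$-linear map
\[\Gamma_L:\W\to\W',\qquad f\mapsto(\psi_\nu^L\phi^{9L}\gamma_\nu f)_\nu.\]
Let $\rho_L(n)$ be the codimension in $(\mathcal A_L)_{\le n}$ of the space of those $f$ for which $\Gamma_Lf+\mathcal B_L$ contains a vector of degree $<n$. Since $\mathcal B_0=\W'$, we have $\rho_0=0$.
\end{nota}

\begin{prop}\label{test}
Let $0\le i,L<h$ and $m\ge9h$. Then
\[\rho_L(19hm+\ell_i-170hL)=\begin{cases}1&\text{if }10L\ge m\text{ and }\sum_\nu c_{\nu im}\psi_\nu^L\ne0,\\0&\text{otherwise.}\end{cases}\]
\end{prop}

\begin{proof}
Set $j:=10L-m$. Then $j<L$, and the argument of $\rho_L$ is $n=\delta_j+\ell_i$. If $j<0$, we conclude by Lemma \ref{layer}(a), applied to $\W'$ in degree $n-1$.

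Let $j\ge0$. By Lemma \ref{layer}(b) with $v=0$, the equation $\ov{f/\Pi^j}=(z^{20h}\phi)^{L-j}w$ defines a linear surjection $f\mapsto w$ from $(\mathcal A_L)_{\le n}$ to $\ov\W_{\le\ell_i}$. Apply the same lemma to $\W'$ and $v=\Gamma_L(f/\Pi^j)$ in degree $n-1$, and divide by $z^{20h(L-j)}$. We find that $\Gamma_Lf+\mathcal B_L$ contains a vector of degree $<n$ if and only if $(\ov{\psi_\nu^L\phi^m\gamma_\nu w})_\nu+\ov{\W'}$ contains a vector of degree $<\ell_i$. Now use Lemma \ref{lines}.
\end{proof}

We now obtain all the functions $\rho_L$ from one matrix. Set $\V:=\W\oplus\W'$ and $e:=170h+1$. For $v=(f,f')\in\V$ define
\begin{gather*}
\mathbf Pv:=z^{20h}(\phi f,f'),\qquad \Theta v:=z^e\big(\phi^9f,(\psi_\nu^{-1}f'_\nu)_\nu\big),\\
Ev:=\big(f,(z(f'_\nu+\gamma_\nu f))_\nu\big).
\end{gather*}
The maps $\mathbf P$ and $\Theta$ are commuting endomorphisms of $\V$. We have $\deg\Theta v=\deg v+e$, and $\deg Ev$ differs from $\deg v$ by at most $12h$. For $\xi=(v,\tilde v)\in\V^2$ set
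\[\Phi\xi:=(\Theta(\mathbf Pv-\Pi\tilde v),\Theta v),\qquad\|\xi\|:=\max\{\deg Ev,\ \deg\tilde v-20h\}.\]

\begin{lem}\label{iterate}
{\rm(a)} $\|\xi\|\le\|\Phi\xi\|$ for all $\xi\in\V^2$.

{\rm(b)} For $0\le L<h$ and $n\in\Z$, the following number does not depend on $\gamma$:
\[\dim_K\{\xi\in\V^2\mid\|\Phi^L\xi\|\le n+eL\}+\rho_L(n).\]
\end{lem}

\begin{proof}
(a) Let $\|\Phi\xi\|\le n$. Then $\deg v\le n+20h-e$ and $\deg(\mathbf Pv-\Pi\tilde v)\le n+12h-e$. Hence $\deg Ev\le n$ and $\deg\tilde v\le n$.

(b) Write $\xi=(v_0,v_{-1})$ and $v_{k+1}:=\mathbf Pv_k-\Pi v_{k-1}$. Then $\Phi^L\xi=(\Theta^Lv_L,\Theta^Lv_{L-1})$, and $v_L=(f,f')$ lies in $\mathcal A_L\oplus\mathcal B_L$. The condition on $\xi$ reads
\[\deg f\le n,\qquad\deg(f'+\Gamma_Lf)<n,\qquad\deg v_{L-1}\le n+20h.\]
The pairs $(f,f')\in\mathcal A_L\oplus\mathcal B_L$ which satisfy the first two inequalities form a space of dimension
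\[\dim(\mathcal A_L)_{\le n}+\dim(\mathcal B_L)_{\le n-1}-\rho_L(n).\]
Each such pair has degree $\le n+12h$. By Lemma \ref{ideals}(b), applied to its coordinates in the bases of Notation \ref{lattices}, it comes from some $\xi$ which also satisfies the third inequality. Finally, the kernel of $\xi\mapsto v_L$ on our space is defined by $v_L=0$ and the third inequality. It has finite dimension and does not involve $\gamma$.
\end{proof}

\begin{prop}\label{encode}
Let $S$ be the polynomial ring in five variables over $K$. There are an integer $n_0$ and a function $\sigma:\Z\to\Z$ with the following property. For each $\gamma$ there is an exact sequence $0\to S(-1)^{r'}\to S^r\to M_\gamma\to0$ with $r,r'=O(h)$ and
\[d^4_{M_\gamma}(-n-n_0)=\sigma(n)-\sum_{L=0}^{h-1}\rho_L(n-170hL)\qquad(n\in\Z).\]
\end{prop}

\begin{proof}
Adjoin variables $x,y$. For $\Xi=\sum\xi_{ab}x^ay^b\in\V^2[x,y]$ set $\|\Xi\|:=\max(\|\xi_{ab}\|+a+b)$. Consider the congruence
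\begin{equation}\label{cong}
y\Xi\equiv x\Phi\Xi\pmod{(x^h,y^h)}.
\end{equation}
It says that $\xi_{a,b-1}=\Phi\xi_{a-1,b}$ for $0\le a,b<h$, where coefficients with a negative index are zero. So the $\xi_{ab}$ with $a\ge h$ or $b\ge h$ are free. Among the others, those with $a+b<h-1$ vanish. For $0\le L<h$, those with $a+b=2h-2-L$ form a chain $\xi,\Phi\xi,\dots,\Phi^L\xi$ with arbitrary $\xi\in\V^2$.

By Lemma \ref{iterate}(a), this chain is compatible with $\|\Xi\|\le n+2h-2$ if and only if $\|\Phi^L\xi\|\le n+L$. Apply Lemma \ref{iterate}(b) to the chains, and with $L=0$ to the free coefficients. We see that the solutions of \eqref{cong} with $\|\Xi\|\le n+2h-2$ form a space of dimension $\sigma(n)-\sum_L\rho_L(n-170hL)$, where $\sigma$ does not depend on $\gamma$.

Next we linearize in the usual way. We set up a homogeneous system of $O(h)$ linear equations in $O(h)$ unknowns over $K[u,z,x,y]$, with coefficients of degree $\le1$. Start with the $48$ coordinates of three vectors $\Xi,\Xi',\Xi''\in\V^2[x,y]$. The product of an unknown $w$ with $\sum_{a,b\le D}f_{ab}u^az^b$ is the unknown $w'_0$ defined by the $O(D)$ equations
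\[w_0=w,\qquad w_{b+1}=zw_b,\qquad w'_{D+1}=0,\qquad w'_a=uw'_{a+1}+\sum_bf_{ab}w_b.\]
Products with $x^h$ and $y^h$ are obtained likewise. The matrices of $\Phi$ and $E$ have entries of degree $O(h)$. So with $O(h)$ auxiliary unknowns we can impose
\[y\Xi-x\Phi\Xi=x^h\Xi'+y^h\Xi'',\]
and we can compute the components of $(z^{20h}Ev,\tilde v)$, where $\Xi=(v,\tilde v)$. The largest degree of these components is $\|\Xi\|+20h$. Each solution $\Xi$ of \eqref{cong} extends to a solution of this system in which all unknowns have degree $\le\|\Xi\|+N$, where $N=O(h)$ does not depend on $\gamma$. Finally, adjoin $O(h)$ unknowns which multiply the components of $(z^{20h}Ev,\tilde v)$ by $z^N$.

The solutions of degree $\le n+20h+N$ of the whole system now project onto the solutions of \eqref{cong} with $\|\Xi\|\le n$. If $\Xi=0$, all unknowns computed from $\Xi$ vanish, and the remaining equations do not involve $\gamma$. So the dimension of the kernel of this projection can be absorbed in $\sigma$.

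Discard equations which depend on the others over $K(u,z,x,y)$, and homogenize with a fifth variable. We obtain a map $S^r\to S(1)^{r'}$ of rank $r'$, whose kernel in degree $n$ is the space of solutions of degree $\le n$. Its transpose is injective. Let $M_\gamma$ be the cokernel of the transpose. The kernel just mentioned is $\Hom_S(M_\gamma,S)$, and by local duality $d^4_{M_\gamma}(-n-5)=\dim\Hom_S(M_\gamma,S)_n$. So we may take $n_0=22h+N+3$.
\end{proof}

It remains to choose the $\psi_\nu$. We use the difference sets of Singer \cite{Si}.

\begin{lem}\label{singer}
Let $q$ be a prime power, let $\psi$ generate $\mathbb F_{q^3}^*$, and let $\Tr$ be the trace to $\mathbb F_q$. Set $s:=q^2+q+1$ and let $I$ be a set of $r\le s/2$ consecutive integers. Then the function
\[X(a):=\#\{L\in I\mid\Tr(\psi^{L+a})=0\}\qquad(a\in\Z)\]
takes at least $\sqrt{qr/(2s)}$ values.
\end{lem}

\begin{proof}
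For $a$ modulo $s$, the elements $\psi^a$ run through the projective plane over $\mathbb F_q$. The equations $\Tr(\psi^Lc)=0$ with $L\in I$ define distinct lines in this plane. So $X$ has mean $r(q+1)/s$ and $X(X-1)$ has mean $r(r-1)/s$. Hence $X$ has variance $qr(s-r)/s^2\ge qr/(2s)$, and $\max X-\min X\ge\sqrt{qr/(2s)}$. As $|X(a+1)-X(a)|\le1$, all intermediate values occur.
\end{proof}

\begin{thm}\label{main}
Let $d\ge5$ and let $\MS\subseteq\{0,\dots,d-1\}\times\Z$ be a finite set which contains a quasi-diagonal. Then there are $c,C>0$ with
\[c\,h^2\log h\le\log N_\MS(h)\le C\,h^2\log h\qquad\text{for all }h\gg0.\]
For each prime $p$, a lower bound of this form is already attained by modules over $\ov{\mathbb F}_p[x_1,\dots,x_5]$ with a linear resolution of length one.
\end{thm}

\begin{proof}
The upper bound is Theorem \ref{upper}. Let $K=\ov{\mathbb F}_p$ and $h\gg0$. Choose a power $q$ of $p$ with $\sqrt h\le q<p\sqrt h$, and set $\psi_\nu:=\psi^{q^{\nu-1}}$ with $\psi$ as in Lemma \ref{singer}.

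There are at least $h^2/2$ pairs $(i,m)$ with $0\le i<h$ and $9h\le m\le19h/2$. For each of them choose an integer $a_{im}$. By Notation \ref{data}(A) there is a triple $\gamma$ with $c_{\nu im}=\psi_\nu^{a_{im}}$ for all these pairs. Then
\[\sum_\nu c_{\nu im}\psi_\nu^L=\Tr(\psi^{L+a_{im}}).\]
By Propositions \ref{test} and \ref{encode}, with $n=19hm+\ell_i$, the table of $M_\gamma$ determines each of the numbers
\[\#\{L\mid m/10\le L<h,\ \Tr(\psi^{L+a_{im}})=0\}.\]
Here $L$ runs through at least $h/20-1$ and at most $h/10$ consecutive integers. By Lemma \ref{singer}, each of these numbers takes at least $c'h^{1/4}$ values, where $c'>0$ depends only on $p$. As the $a_{im}$ are chosen independently, we obtain at least $(c'h^{1/4})^{h^2/2}$ distinct tables.

The resolution of $M_\gamma$ gives $d^j_{M_\gamma}(n)\le r\,d^j_S(n)+r'd^{j+1}_S(n-1)$. As $\MS$ is finite, all entries on $\MS$ are at most $C'h$ for a constant $C'$. Since $(S,M_\gamma)\in\D^5\subseteq\D^d$, the result follows on replacing $h$ by $\lfloor h/C'\rfloor$.
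\end{proof}

\begin{rem}
Over any infinite field we may take $\psi_\nu=1$, $c_{1im}\in\{0,1\}$ and $c_{2im}=c_{3im}=0$. This gives at least $2^{h^2/2}$ tables for $h\gg0$. So the exponent $2$ is optimal over every infinite field. We have obtained the factor $\log h$ only in positive characteristic.
\end{rem}

\section{Dimension at Most Four}

In four variables a convexity property leaves room for far fewer tables.

\begin{lem}\label{convex}
Let $\lambda\ge2$. Consider all graded maps $\partial:G\to G'$ between free modules of rank $\le\lambda$, with bases in degrees between $-3$ and $3$, over rings $S=K[x_1,\dots,x_4]$ with $K$ an infinite field. Their kernels have at most $\exp(O(\lambda^{3/2}))$ distinct Hilbert functions.
\end{lem}

\begin{proof}
Let $U$, $Q$ and $C$ be the kernel, the image and the cokernel of $\partial$, and let $q$ be the rank of $Q$. Let $p_U$ and $p_C$ be the Hilbert polynomials. Set $N:=21\lambda$ and $\varepsilon(n):=\dim U_n-p_U(n)$. For $n\ge3$ we also have $\varepsilon(n)=\dim C_n-p_C(n)$. Let $\Delta$ be the backward difference operator.

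\emph{We claim that $\Delta^2\varepsilon(n)\ge0$ for $n\ge N$.} As $Q$ is torsion free, there is a line $\mathbb L\subseteq\PP^3$, with equations $l_1,l_2$, along which $\widetilde Q$ is locally free. Consider
\[\textstyle\omega:\bigwedge^qG\to(\bigwedge^qQ)^{**}\cong S(e).\]
The target embeds in $\bigwedge^qG'$, so that $|e|\le3\lambda$. The images $\omega(b_I)$ of the standard basis vectors have degree $\le6\lambda$ and no common zero on $\mathbb L$. Hence the ideal which they generate in $S/(l_1,l_2)$ contains all forms of degree $\ge12\lambda$.

The module $\Gamma:=\bigoplus_nH^0(\widetilde U|_{\mathbb L}(n))\subseteq G/(l_1,l_2)G$ is free over $S/(l_1,l_2)$. The degrees of its generators are $\ge-3$, and their sum is $e-\deg\widetilde G|_{\mathbb L}\le6\lambda$. So they are all $\le9\lambda$. Let $s\in\Gamma$ and lift it to $\hat s\in G$. By Cramer's rule, the contraction of $\hat s\wedge b_I$ with $\omega$ lies in $U$. On $\mathbb L$ it restricts to $\pm\omega(b_I)s$. Thus $U_n\to\Gamma_n$ is onto for $n\ge N$. Since $U$ is a second syzygy, $l_1,l_2$ is regular on $U$. Therefore
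\[\Delta^2\dim U_n=\dim(U/(l_1,l_2)U)_n\ge\dim\Gamma_n\ge\chi(\widetilde U|_{\mathbb L}(n))=\Delta^2p_U(n).\]

\emph{We claim that $\varepsilon(N)\le O(\lambda^3)$.} By the above, $\widetilde U(N)$ is generated by global sections near $\mathbb L$. Hence $H^3(\widetilde U(N))=0$, and so $H^1(\widetilde C(N))\cong H^2(\widetilde Q(N))=0$. As also $H^3(\widetilde C(N))=0$, we get $p_C(N)\ge h^0(\widetilde C(N))$. Choose a non-singular $q\times q$ submatrix of $\partial$, and let $F$ be spanned by the basis vectors of $G'$ not involved in it. Then $F$ embeds in $C$, and $C/F$ is a quotient of the cokernel of the submatrix. So
\[\varepsilon(N)\le\dim(C/F)_N\le\lambda(\dim S_{N+3}-\dim S_{N-3})=O(\lambda^3).\]

As $\varepsilon(n)=0$ for $n\gg0$, we have $\varepsilon(N)=\sum_{k\ge1}k\,\Delta^2\varepsilon(N+k+1)$. By the two claims, the values of $\varepsilon$ on $n\ge N$ are thus encoded by a partition of an integer $O(\lambda^3)$. There are $\exp(O(\lambda^{3/2}))$ such partitions. For the numbers $\dim U_n$ with $n\le N+3$ there are $\lambda^{O(\lambda)}$ possibilities. Together these data determine $p_U$, and hence the Hilbert function of $U$.
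\end{proof}

\begin{thm}\label{four}
Let $d\le4$ and let $\MS$ contain a quasi-diagonal. The pairs $(R,M)\in\D^d$ such that $R_0$ contains a field and $d^i_M(n)\le h$ for all $(i,n)\in\MS$ have at most $\exp(O(h^{3/2}))$ distinct cohomology tables.
\end{thm}

\begin{proof}
After extending the quasi-diagonal we may assume that $d=4$. If $R_0$ is local, apply Lemma \ref{monad} over a coefficient field. By \eqref{strands}, the table is determined by the numbers $b_{qj}$ and the Hilbert functions of the kernels of the differentials of $G$ and $G^*$. Lemma \ref{convex} with $\lambda=O(h)$ gives the bound in this case. The general case follows as at the end of the proof of Theorem \ref{upper}, since $\sum h_k^{3/2}\le(\sum h_k)^{3/2}$.
\end{proof}

\begin{rem}
We do not know whether the exponent $3/2$ is optimal for $d=4$, nor whether Theorem \ref{four} holds for base rings which contain no field. For these, Theorem \ref{upper} still applies.
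\end{rem}

\end{document}
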